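\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\tr}{\operatorname{tr}}

\title{The least second eigenvalue of a regular graph\\ of given order and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma(n,d)$ be the least second eigenvalue of a $d$-regular bipartite graph with $n$ vertices in each class. We show that as $d\to\infty$,
\begin{align*}
\sigma(n,d)&=(\sqrt2+o(1))\sqrt d &&(n/d^2\to\infty,\ n/d^3\to0),\\
\sigma(n,d)&=(\sqrt3+o(1))\sqrt d &&(n/d^4\to\infty,\ n/d^5\to0),
\end{align*}
with no arithmetical condition on $n$ or $d$. The upper bound previously available for general parameters in these ranges was the Ramanujan value $(2+o(1))\sqrt d$. The ingredients are the linear programming bound, quotients of generalized polygons, the Bombieri--Vinogradov theorem and a random correction. We also construct graphs in both ranges whose nontrivial eigenvalues are all at most $1.991\sqrt d$ in absolute value.
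\end{abstract}

\section{Introduction}

How small can the second largest eigenvalue $\lambda_2(G)$ of a graph be, given its order and its degree? This problem was studied by Nozaki \cite{Nozaki}, and for bipartite graphs by H{\o}holdt and Justesen \cite{HJ} and by Cioab\u a, Koolen and Nozaki \cite{CKN}. Put
\[
\sigma(n,d)=\min_G\lambda_2(G),
\]
where $G$ runs over the simple $d$-regular bipartite graphs with $n$ vertices in each class. We always let $d\to\infty$, and we write $f\prec g$ if $f/g\to0$.

When $d=n^{o(1)}$, the Alon--Boppana theorem \cite{Nilli} gives $\sigma(n,d)\geq(2-o(1))\sqrt d$, so Ramanujan graphs are asymptotically optimal. When $d$ is a power of $n$, random regular graphs still have second eigenvalue $(2+o(1))\sqrt d$, see Sarid \cite{Sarid}. The lower bound, however, becomes weaker. With
\[
c_k=2\cos\frac{\pi}{k+1},\qquad\text{so that}\qquad c_3=\sqrt2,\quad c_4=\frac{1+\sqrt5}2,\quad c_5=\sqrt3,
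\]
the linear programming bound of \cite{CKN} gives
\begin{equation}\label{lower}
\sigma(n,d)\geq(c_k-o(1))\sqrt d.\qquad\qquad(d^{k-1}\prec n)
\end{equation}
Generalized quadrangles and hexagons show that $c_3$ and $c_5$ are attained when $d-1$ is a prime power and $n\sim d^3$ or $n\sim d^5$. This is a single order for each of a sparse set of degrees. To our knowledge, nothing better than $(2+o(1))\sqrt d$ was known for general $n$ and $d$ with $d^2\prec n$. For the order of magnitude of the least second eigenvalue in denser ranges, see Balla, R\"aty, Sudakov and Tomon \cite{BRST}.

Our main result is that \eqref{lower} is sharp throughout the two ranges which end at these geometries.

\begin{thm}\label{main}
The following estimates hold.
\begin{enumerate}[(i)]
\item If $d^2\prec n\prec d^3$, then $\sigma(n,d)=(\sqrt2+o(1))\sqrt d$.
\item If $d^4\prec n\prec d^5$, then $\sigma(n,d)=(\sqrt3+o(1))\sqrt d$.
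\item If $d^2\prec n\prec d^5$, then $\sigma(n,d)\leq(\sqrt3+o(1))\sqrt d$.
\end{enumerate}
\end{thm}

In Section \ref{nonbip} we drop the assumption that the graph is bipartite. We determine the least value of $\lambda_2$ in the upper half of both ranges. We also show that the two-sided Ramanujan bound can be beaten by a constant factor throughout both. The constant for $d^3\prec n\prec d^4$ and the best two-sided constant are not determined here; see Section \ref{further}.

\section{Lower bounds}\label{lowersec}

The bounds in Proposition \ref{lp} are asymptotic forms of results of Cioab\u a, Koolen, Nozaki and Vermette \cite{CKN,CKNV}. We include the proof because we also need to know what happens near equality.

Define $U_0=1$, $U_1=x$ and $U_{j+1}=xU_j-U_{j-1}$. Thus $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$, and $c_k$ is the largest zero of $U_k$. We call a polynomial $h=\sum h_jU_j$ \emph{positive} if all $h_j\geq0$. Since
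\begin{equation}\label{product}
U_iU_j=U_{i+j}+U_{i+j-2}+\cdots+U_{|i-j|},
\end{equation}
products of positive polynomials are positive, and $(h^2)_0>0$ if $h\neq0$.

Let $A$ be the adjacency matrix of a $d$-regular graph on $N$ vertices. The entries of $(d-1)^{j/2}U_j(A/\sqrt{d-1})$ count non-backtracking walks of lengths $j,j-2,\ldots$, see \cite[Section 1.4]{DSV}. Hence
\begin{equation}\label{trace}
\tr h\bigl(A/\sqrt{d-1}\bigr)\geq h_0N\qquad\text{for every positive }h.
\end{equation}
Let $k\geq2$ and $c=c_k$. The Christoffel--Darboux formula gives
\[
g(x):=\frac{U_k(x)}{x-c}=\sum_{j=0}^{k-1}U_j(c)U_j(x),\qquad
r(x):=\frac{U_k(x)}{x^2-c^2}=\frac{g(x)+(-1)^kg(-x)}{2c}.
\]
As $U_j(c)>0$ for $j<k$, both $g$ and $r$ are positive.

\begin{prop}\label{lp}
Fix $k\geq2$, and let $G$ be $d$-regular with $N$ vertices. Then $\lambda_2(G)\geq(c_k-o(1))\sqrt d$ if either $d^{k-1/2}\prec N$, or $G$ is bipartite and $d^{k-1}\prec N$.
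\end{prop}

\begin{proof}
Fix $0<c'<c$ and suppose that $\lambda_2\leq c'\sqrt{d-1}$. Put $\theta=d/\sqrt{d-1}$. The polynomial
\[
h=(x-c')g^2=U_kg+(c-c')g^2
\]
is positive, has degree $2k-1$, and has $h_0>0$. Also $h(x)\leq0$ for $x\leq c'$. By \eqref{trace} we get $h_0N\leq h(\theta)=O(d^{k-1/2})$.

For bipartite $G$ the spectrum is symmetric, and we use instead the even polynomial
\[
h=(x^2-c'^2)r^2=U_kr+(c^2-c'^2)r^2
\]
of degree $2k-2$. This gives $h_0N\leq2h(\theta)=O(d^{k-1})$.
\end{proof}

\begin{lem}\label{rigid}
Fix $k\geq2$ and $\omega>c_k$. Let $G$ be $d$-regular and bipartite with $2n$ vertices, where $d^{k-1}\prec n$ and $\lambda_2(G)\leq(c_k+o(1))\sqrt d$. Then
\[
\frac1{2n}\sum_{\lambda\neq\pm d}\frac1{\omega-\lambda/\sqrt d}\longrightarrow\frac{U_{k-1}(\omega)}{U_k(\omega)},
\]
where $\lambda$ runs over the eigenvalues of $G$.
\end{lem}

\begin{proof}
Let $\nu$ be a subsequential limit of the distribution of the numbers $\lambda/\sqrt d$ with $\lambda\neq\pm d$. It is a symmetric probability measure on $[-c,c]$. For $j\leq2k-2$ the eigenvalues $\pm d$ contribute $O(d^{k-1})=o(n)$ to the trace of $U_j(A/\sqrt{d-1})$. Hence $\int U_j\,d\nu\geq0$ for these $j$.

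The polynomial $h=U_kr=(x^2-c^2)r^2$ is positive, and $h\leq0$ on $[-c,c]$. So $\int h\,d\nu=0$, and $U_k$ vanishes on the support of $\nu$. By \eqref{product} the coefficients $h_2,h_4,\ldots,h_{2k-2}$ are strictly positive. Together with symmetry this gives $\int U_j\,d\nu=0$ for $1\leq j\leq2k-2$. The lemma follows on integrating the identity
\[
\frac{U_k(\omega)-U_k(x)}{\omega-x}=\sum_{j=0}^{k-1}U_j(x)U_{k-1-j}(\omega).\qedhere
\]
\end{proof}

\section{Geometric constructions}\label{geom}

We write $J$ for an all-ones matrix and $\norm{\cdot}$ for the operator norm. In a geometry of points and lines, $x\sim y$ means that some line contains both $x$ and $y$. In particular $x\sim x$. We use three geometries, one for each of the triples
\begin{equation}\label{triples}
(j,k,c)=(2,3,\sqrt2),\qquad(2,4,\sqrt3),\qquad(3,5,\sqrt3).
\end{equation}

\begin{lem}\label{geometries}
For each triple \eqref{triples} and each prime power $q$ there is a geometry with the following properties.
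\begin{enumerate}[(i)]
\item It has $v$ points and $v$ lines, where $q^k\leq v=q^k+O(q^{k-1})$. Each line has $Q$ points and each point is on $Q$ lines, where $Q\in\{q,q+1\}$.
\item Its incidence matrix $L$ satisfies $\norm{L-(Q/v)J}\leq c\sqrt q$.
\item The group $T=\F_q^*\times\F_q^*$ acts by automorphisms. There is a $T$-invariant set $P_0$ of at most $4q^{k-1}$ points such that, for each $h\neq1$ in $T$, at most $4q^j$ points $x\notin P_0$ satisfy $x\sim hx$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=3,4$ we use Wenger's geometry \cite{Wenger}, whose spectrum was found in \cite{CLL}. The points are the vectors $(x_0,\ldots,x_{k-1})\in\F_q^k$. The lines are the affine lines with a direction
\[
w(t)=(1,t,\ldots,t^{k-1}).\qquad\qquad(t\in\F_q)
\]
Thus $v=q^k$ and $Q=q$. The additive character with frequency $\xi$ is an eigenvector of $LL^{\mathsf T}$ with eigenvalue $q\cdot\#\{t:\xi\cdot w(t)=0\}$. For $\xi\neq0$ this is at most $(k-1)q$, which proves (ii).

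Let $h=(\alpha,\beta)$ multiply $x_i$ by $\alpha\beta^i$. It maps $w(t)$ to $\alpha w(\beta t)$, so it is an automorphism. Let $P_0$ consist of the points with a zero coordinate. If $h\neq1$, $x\notin P_0$ and $x\sim hx$, then for some $s,t$ we have
\[
(\alpha\beta^i-1)x_i=st^i.\qquad\qquad(0\leq i<k)
\]
Here $s\neq0$ and $t\neq0$, since otherwise $\alpha\beta=\alpha\beta^2=1$ and $h=1$. Hence all the factors $\alpha\beta^i-1$ are nonzero, and $(s,t)$ determines $x$. This leaves at most $q^2$ points.

For $k=5$ we use the split Cayley hexagon \cite[Section 2.4]{VM}. Its points are those of the quadric
\[
x_0x_4+x_1x_5+x_2x_6=x_3^2
\]
in $\mathrm{PG}(6,q)$. Its lines are the lines of the quadric whose Pl\"ucker coordinates satisfy
\begin{equation}\label{plucker}
\begin{aligned}
p_{12}&=p_{34},&\quad p_{20}&=p_{35},&\quad p_{01}&=p_{36},\\
p_{65}&=p_{30},& p_{46}&=p_{31},& p_{54}&=p_{32}.
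\end{aligned}
\end{equation}
It is a generalized hexagon of order $(q,q)$. So $v=(q^6-1)/(q-1)$ and $Q=q+1$, and apart from the simple eigenvalue $Q^2$ the eigenvalues of $LL^{\mathsf T}$ are $3q$, $q$ and $0$, see \cite[Section 6.5]{BCN}. This gives (i) and (ii).

Identify $T$ with the group of matrices
\[
h=\operatorname{diag}(t_0,t_1,t_2,1,t_0^{-1},t_1^{-1},t_2^{-1}),\qquad t_0t_1t_2=1.
\]
These preserve the quadric and each equation in \eqref{plucker}. Let $P_0$ be the section $x_3=0$, which has $(q^2+1)(q^2+q+1)\leq4q^4$ points.

Let $h\neq1$. By cyclic symmetry we may assume that $t_0\neq1$. Suppose that $x_3=1$ and $x\sim hx$. Then the $2\times2$ minors of the pair $x,hx$ satisfy \eqref{plucker}; this is trivial if the two points coincide. The first column of \eqref{plucker} reads
\[
(t_2-t_1)x_1x_2=(t_0^{-1}-1)x_4,\qquad(t_1^{-1}-t_2^{-1})x_5x_6=(t_0-1)x_0.
\]
Thus $x_0$ and $x_4$ are determined by $x_1,x_2,x_5,x_6$. The equation of the quadric becomes
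\[
\gamma x_1x_2x_5x_6+x_1x_5+x_2x_6=1,
\]
where $\gamma$ depends only on $h$. This has at most $4q^3$ solutions.
\end{proof}

\section{The case of general $n$ and $d$}

The geometries above have a single parameter, while we need two. We proceed in three steps.
\begin{enumerate}
\item Divide by a subgroup of $T$. This lowers the order and essentially preserves the degree and the eigenvalue bound.
\item Choose the field and the subgroup so that the order is slightly above $n$ and the degree is slightly below $d$.
\item Delete random vertices and add random edges.
\end{enumerate}
Quotients by a multiplicative subgroup were used by F\"uredi \cite{Furedi} for projective planes. Random deletion from a construction at a nearby prime was used by Andersson \cite{Andersson} for power sums. Deleting vertices and repairing the degrees was used by Alon \cite{Alon} for near-Ramanujan graphs.

\subsection{Quotients}

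A quotient may have multiple edges and short orbits. We remove the vertices responsible, and then prune the graph in the way familiar from fault-tolerant networks, see Upfal \cite{Upfal}. By the \emph{line sums} of a matrix we mean its row and column sums.

\begin{lem}\label{quotient}
In the situation of Lemma \ref{geometries}, let $\Gamma\leq T$ have order $S$, and put $b=4q^{k-1}+4Sq^j$. Let $0<\eta<1$, and suppose that $b\leq\eta v/2$ and $q\geq48\eta^{-2}$. Then there is a $0/1$ matrix $M$ of size $n_1\times n_2$ such that
\[
(1-\eta)\frac vS\leq n_1,n_2\leq\frac vS,\qquad\norm{M-\frac{QS}vJ}\leq c\sqrt q,
\]
and all line sums of $M$ lie in $[(1-\eta)Q,Q]$.
\end{lem}

\begin{proof}
Let $W$ initially consist of $P_0$ and of all points $x$ with $x\sim hx$ for some $h\neq1$ in $\Gamma$. This set has at most $b$ elements, and it is $\Gamma$-invariant since $\Gamma$ is abelian. As long as some vertex of the incidence graph lies outside $W$ and has more than $\eta Q$ neighbours in $W$, add its orbit to $W$.

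We claim that $|W|$ never exceeds $2b$. Otherwise, at the first such moment we have $2b<|W|\leq2b+S\leq3b$. By construction $W$ then spans at least $\eta Q(|W|-b)>\eta Q|W|/2$ edges. By Lemma \ref{geometries} (ii) it spans at most
\[
\frac{Q|W|^2}{4v}+\frac{c\sqrt q\,|W|}2
\]
edges. Hence
\[
\eta<\frac{3b}{2v}+\frac c{\sqrt q}\leq\frac{3\eta}4+\frac\eta4,
\]
a contradiction.

So at most $2b\leq\eta v$ vertices are removed, and each remaining vertex has at least $(1-\eta)Q$ remaining neighbours. No line contains both $x$ and $hx$ if $x$ is a remaining point and $h\in\Gamma\setminus\{1\}$. Every remaining line contains a remaining point. It follows that $\Gamma$ acts freely on the remaining points and lines, and that
\[
M(\Gamma x,\Gamma\ell)=\#\{h\in\Gamma:hx\in\ell\}
\]
defines a $0/1$ matrix indexed by the remaining orbits. Its line sums are the numbers of remaining neighbours.

Finally, let $E_1$ and $E_2$ be the matrices whose columns are $S^{-1/2}$ times the indicator vectors of the remaining point orbits and line orbits. They are isometries, and
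\[
M-\frac{QS}vJ=E_1^{\mathsf T}\Bigl(L-\frac QvJ\Bigr)E_2.\qedhere
\]
\end{proof}

\subsection{The choice of the field}

We need $q-1$ to have a divisor of roughly prescribed size. Primes serve unless the divisor is near $\sqrt q$, and in that case we use squares of primes.

\begin{lem}\label{field}
For each $0<\delta<1$ there is a $K$ with the following property. If $K\leq y\leq x/K$, then there are a prime power $q$ and a divisor $a$ of $q-1$ such that
\[
|q/x-1|\leq\delta,\qquad|a/y-1|\leq\delta.
\]
\end{lem}

\begin{proof}
Put $\gamma=\delta/4$, and note that $x\geq K^2$ is large. The Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} gives
\[
\sum_{m\leq X^{0.47}}\ \max_{(e,m)=1}\ \max_{z\leq2X}\Bigl|\sum_{\substack{p\leq z\\p\equiv e\ (m)}}\log p-\frac z{\varphi(m)}\Bigr|=O\Bigl(\frac X{(\log X)^4}\Bigr).
\]
We use the following consequence. Let $X$ be large, and let $\mathcal M$ be a set of moduli $m\leq X^{0.47}$ with $\sum_{m\in\mathcal M}1/m\geq(\log X)^{-3}$. Choose a reduced residue $e_m$ for each of them. Then for some $m\in\mathcal M$ there is a prime $p\equiv e_m\pmod m$ in $[X,(1+\gamma)X]$.

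If $y\leq x^{0.46}$, take $X=x$ and $e_m=1$, and let $\mathcal M$ consist of the integers in $[y,(1+\gamma)y]$. The sum of their reciprocals is at least $\gamma/4$. Put $q=p$ and $a=m$.

If $y\geq x^{0.54}$, do the same with $x/y$ in place of $y$, and put $q=p$ and $a=(p-1)/m$.

In the remaining case put $X=\sqrt x$, $y_1=x^{0.05}$ and $y_2=y_1y/X$, so that $x^{0.01}\leq y_2\leq x^{0.09}$. Let $\mathcal M$ consist of the products $\ell_1\ell_2$ of two distinct primes with $\ell_i\in[y_i,(1+\gamma)y_i]$, and fix one such factorization of each. These moduli are at most $4x^{0.14}\leq X^{0.47}$. By the prime number theorem the sum of their reciprocals is at least a constant, depending on $\gamma$, times $(\log x)^{-2}$. We may therefore find $p$ with
\[
p\equiv1\pmod{\ell_1},\qquad p\equiv-1\pmod{\ell_2}.
\]
Put $q=p^2$ and $a=\ell_2(p-1)/\ell_1$, which divides $(p+1)(p-1)$.

In each case the required inequalities hold when $K$ is large.
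\end{proof}

\section{Random corrections}

\subsection{The fundamental lemma}

Changing $\varepsilon d$ edges at each vertex in an arbitrary way could move the eigenvalues by $\varepsilon d$. We show that the correction can be made at a cost of $O(\sqrt{\varepsilon d})$.

We quote a special case of the sharp matrix concentration inequality of Brailovskaya and van Handel \cite[Section 2]{BvH}, which builds on \cite{BBvH}. The norm of the free model in that inequality is expressed by Lehner's formula \cite{Lehner}.

\begin{lem}[Brailovskaya--van Handel, Lehner]\label{free}
Let $A_0$ be a real symmetric $N\times N$ matrix. Let $Y$ be a random symmetric matrix whose entries on and above the diagonal are independent and centred, are bounded by $1$ in absolute value, and have variance at most $s^2/N$. With probability at least $1-2/N$,
\[
\norm{A_0+Y}\leq\max_\pm\ \inf_{Z>0}\ \lambda_{\max}\bigl(Z^{-1}\pm A_0+\E[YZY]\bigr)+C(1+s^{2/3})\log N,
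\]
where $Z$ runs over the positive definite matrices and $C$ is absolute.
\end{lem}

In the notation of \cite{BvH} we have here $\sigma\leq s$, $\sigma_*\leq v\leq\sqrt2$ and $R\leq1$, and we have taken $t=2\log N$. The choice $A_0=0$, $Z=I/s$ gives
\begin{equation}\label{norm}
\norm Y\leq2s+C(1+s^{2/3})\log N.
\end{equation}

Put $\Pi=I-J/n$. If an $n\times n$ $0/1$ matrix $G$ has all line sums equal to $d$, then the second eigenvalue of the associated bipartite graph is $\norm{\Pi G\Pi}$. We shall also use that a nonnegative matrix has norm at most its largest line sum.

\begin{lem}\label{complete}
Let $d$ be large, $d^2\leq n\leq d^5$ and $d^{2/3}\leq\rho\leq d$. Let $H$ be an $n\times n$ $0/1$ matrix with all line sums in $[d-1.1\rho,\,d-0.9\rho]$. Then there is a $0/1$ matrix $G$, with $G\geq H$ entrywise and all line sums equal to $d$, such that
\[
\norm{\Pi(G-H)\Pi}\leq6\sqrt\rho.
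\]
If $H$ is symmetric with zero diagonal and $nd$ is even, then $G$ can be taken symmetric with zero diagonal.
\end{lem}

\begin{proof}
The \emph{deficit} of a row or column is $d$ minus its sum. We first describe a random step, which only requires $d^{1/3}\leq\rho\leq d$.

Let $r_u$ and $r'_v$ be the deficits of the rows and of the columns, and let $\bar r$ be their common mean. Put
\[
P_{uv}=\frac{r_u+r'_v-\bar r-\rho^{2/3}}n.
\]
Then $0\leq P_{uv}\leq2\rho/n$ and $\Pi P\Pi=0$. The line sums of $P$ are $r_u-\rho^{2/3}$ and $r'_v-\rho^{2/3}$.

Define a random $0/1$ matrix $X$ as follows. If $H_{uv}=1$, put $X_{uv}=0$. Otherwise put $X_{uv}=1$ with probability $P_{uv}$, independently. In the symmetric case do this for $u<v$ only, and take $X$ symmetric with zero diagonal. The matrix $P-\E X$ is nonnegative, with line sums at most $2\rho(d+1)/n\leq3$.

By Chernoff's inequality, each line sum of $X$ is within $\rho^{0.6}$ of its mean, except with probability $2\exp(-\rho^{0.2}/4)$. Since $n\leq\rho^{15}$, with probability $1-o(1)$ all deficits of $H+X$ lie in $[0.9\rho^{2/3},1.1\rho^{2/3}]$. Now apply \eqref{norm} with $s^2=4\rho$ to the symmetric $2n\times2n$ matrix with off-diagonal blocks $X-\E X$ and its transpose, or to $X-\E X$ itself in the symmetric case. With probability $1-o(1)$ we obtain
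\[
\norm{\Pi X\Pi}\leq\norm{X-\E X}+3\leq5\sqrt\rho.
\]

Perform this step twice. We arrive at a matrix $H'\geq H$ whose deficits lie in $[0.9\tau,1.1\tau]$, where $\tau=\rho^{4/9}$, and
\[
\norm{\Pi(H'-H)\Pi}\leq5\sqrt\rho+5\rho^{1/3}.
\]
It is now enough to find any completion $G=H'+F$, because then $\norm F\leq1.1\tau$.

Choose $F$ with as many ones as possible, subject to $H'+F$ being a $0/1$ matrix with line sums at most $d$. Suppose that some row $u$ still has a positive deficit. Then so has some column $v$. By maximality every deficient row has a one in column $v$, so there are at most $d$ deficient rows. Hence $F$ has at least $0.9\tau(n-d)$ ones. At most $2.2\tau d$ of these are in positions $(u',v')$ such that $H'+F$ has a one at $(u,v')$ or at $(u',v)$. As $n\geq d^2$, there is another one. Replacing it by ones at $(u,v')$ and $(u',v)$ contradicts maximality.

In the symmetric case regard $F$ as a graph. The total deficit is even. If it is positive, we can pick two deficient vertices $u,v$, or one vertex $u=v$ with deficit at least $2$. The deficient vertices are pairwise adjacent, so $F$ has at least $0.45\tau(n-d)$ edges. At most $2.2\tau(d+1)$ of them meet $u$, $v$ or a neighbour of these. We replace any other edge $u'v'$ by $uv'$ and $u'v$, and again contradict maximality.
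\end{proof}

\begin{lem}[Fundamental Lemma]\label{fund}
Fix $0<\varepsilon\leq1/30$. Let $d$ be large and $d^2\leq n\leq d^5$. Let $M$ be a $0/1$ matrix of size $n_1\times n_2$, where $n\leq n_1,n_2\leq(1+\varepsilon^2)n$, and suppose that all its line sums are within $\varepsilon^2d$ of $(1-\varepsilon)d$. Then for every real $p$,
\[
\sigma(n,d)\leq\norm{M-pJ}+6\sqrt{\varepsilon d}.
\]
\end{lem}

\begin{proof}
Select $n$ rows and $n$ columns uniformly at random. The number of ones of a given row which lie in the selected columns is hypergeometric, and its mean is within $\varepsilon^2d$ of the row sum. By Hoeffding's inequality \cite{Hoeffding} it deviates from its mean by more than $\varepsilon^2d$ with probability at most $2\exp(-2\varepsilon^4d)$. The same holds for columns.

Hence $M$ has an $n\times n$ submatrix $H$ whose line sums are all within $3\varepsilon^2d\leq\varepsilon d/10$ of $(1-\varepsilon)d$. It satisfies
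\[
\norm{\Pi H\Pi}\leq\norm{H-pJ}\leq\norm{M-pJ}.
\]
Now apply Lemma \ref{complete} with $\rho=\varepsilon d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The lower bounds are contained in Proposition \ref{lp}. For the upper bounds we prove that, for each triple \eqref{triples},
\begin{equation}\label{upper}
\sigma(n,d)\leq(c+o(1))\sqrt d.\qquad\qquad(d^j\prec n\prec d^k)
\end{equation}
The first triple then gives (i) and the third gives (ii). For (iii) we use the second triple when $n\leq d^{7/2}$ and the third otherwise.

Fix $0<\varepsilon\leq1/30$ and put
\[
\delta=\frac{\varepsilon^2}{100},\qquad x=(1-\varepsilon)d,\qquad y=\Bigl(\frac{x^k}{(1+50\delta)n}\Bigr)^{1/2}.
\]
We have $y\to\infty$ since $n\prec d^k$. We have $y/x\to0$ since $d^j\prec n$ and $k-j\leq2$. So for large $d$ we may choose $q$ and $a$ by Lemma \ref{field}. Note that $q\leq d$.

Take the geometry of Lemma \ref{geometries} over $\F_q$, and let $\Gamma=\{h\in T:h^a=1\}$, which has order $S=a^2$. For large $d$,
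\[
(1-8\delta)(1+50\delta)n\leq\frac vS\leq(1+8\delta)(1+50\delta)n.
\]
In the notation of Lemma \ref{quotient} we have $b/v=O(1/d+d^j/n)\to0$, so that lemma applies with $\eta=\delta$. The resulting matrix $M$ has
\[
n\leq n_1,n_2\leq(1+\varepsilon^2)n,
\]
and its line sums lie between $(1-\delta)^2x$ and $(1+\delta)x+1$. They are therefore within $\varepsilon^2d$ of $(1-\varepsilon)d$. Lemma \ref{fund} gives
\[
\sigma(n,d)\leq(c+6\sqrt\varepsilon)\sqrt d
\]
for all large $d$. Since $\varepsilon$ is arbitrary, \eqref{upper} follows.\qed

\section{Graphs which need not be bipartite}\label{nonbip}

Theorem \ref{main} and the first case of Proposition \ref{lp} immediately give the following.

\begin{thm}\label{onesided}
Let $k\in\{3,5\}$, and let $N$ be even with $d^{k-1/2}\prec N\prec d^k$. The least value of $\lambda_2$ among all $d$-regular graphs on $N$ vertices is $(c_k+o(1))\sqrt d$.
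\end{thm}

\begin{rem}
For $k=3$ the condition $d^{5/2}\prec N$ cannot be weakened to $d^2\prec N$. The collinearity graph of a generalized hexagon of order $(q,q^3)$ has degree $d=q^4+q$, order $N\sim d^{9/4}$ and $\lambda_2=q^2+q-1\sim\sqrt d$, see \cite[Section 6.5]{BCN}.
\end{rem}

A bipartite graph has the eigenvalue $-d$. We can remove it by placing random graphs inside the two classes, and part of the gain over the Ramanujan bound survives.

\begin{thm}\label{twosided}
Let $k\in\{3,5\}$ and $\omega>c_k$ be fixed, and let $N$ be even with $d^{k-1}\prec N\prec d^k$. There is a $d$-regular graph on $N$ vertices all of whose eigenvalues other than the simple eigenvalue $d$ satisfy
\[
|\lambda|\leq\Bigl(\omega+\frac{U_{k-1}(\omega)}{U_k(\omega)}+o(1)\Bigr)\sqrt{\frac d2}.
\]
In particular, for large $d$ one can have $|\lambda|\leq1.945\sqrt d$ when $k=3$, and $|\lambda|\leq1.991\sqrt d$ when $k=5$.
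\end{thm}

\begin{proof}
Write $N=2n$ and $d=d_1+d_2$, where $d_2$ is even and $|d_1-d_2|\leq2$. Let $B$ be the adjacency matrix of a $d_1$-regular bipartite graph with second eigenvalue $\sigma(n,d_1)$. Put $\Pi_0=\Pi\oplus\Pi$ and $A_0=\Pi_0B\Pi_0$. By Theorem \ref{main} we have $\norm{A_0}=(c_k+o(1))\sqrt{d_1}$.

Put $\rho=d_2^{2/3}$ and $p=(d_2-\rho)/n$. Join each pair of vertices in the same class independently with probability $p$. Let $R$ be the adjacency matrix of this random graph, and let $Y=R-\E R$.

We apply Lemma \ref{free} with $s^2=2d_2$ and with
\[
Z=(\omega\sqrt{d_1}\,I\mp A_0)^{-1},
\]
which is positive definite for large $d$. Let $Z_1,Z_2$ be its diagonal blocks. They have the same trace, because a square matrix and its transpose have the same singular values. By Lemma \ref{rigid},
\[
\tr Z_i=\frac n{\sqrt{d_1}}\Bigl(\frac{U_{k-1}(\omega)}{U_k(\omega)}+o(1)\Bigr).
\]
The matrix $\E[YZY]$ is block diagonal, with blocks
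\[
p(1-p)\bigl((\tr Z_i)I+Z_i-2\operatorname{diag}Z_i\bigr).
\]
So its largest eigenvalue is at most $p(\tr Z_1+\norm Z)$. Since $pn\sim d_1$, we find that with probability $1-o(1)$,
\begin{equation}\label{sum}
\norm{A_0+Y}\leq\Bigl(\omega+\frac{U_{k-1}(\omega)}{U_k(\omega)}+o(1)\Bigr)\sqrt{d_1}.
\end{equation}

By Chernoff's inequality we may also assume that every degree of $R$ is within $\rho/10$ of $d_2-\rho$. The symmetric case of Lemma \ref{complete}, applied in each class, extends $R$ to a $d_2$-regular graph $R'$ with $\norm{\Pi_0(R'-R)\Pi_0}\leq6\sqrt\rho$.

The graph $B+R'$ is simple and $d$-regular. On the vectors which are constant on each class, its eigenvalues are $d$ and $d_2-d_1$. On the orthogonal complement it acts as
\[
\Pi_0(A_0+Y)\Pi_0-p\Pi_0+\Pi_0(R'-R)\Pi_0,
\]
so the first assertion follows from \eqref{sum}. For the numerical values, take $\omega=2$ when $k=3$ and $\omega=2.1$ when $k=5$. Then $\omega+U_{k-1}(\omega)/U_k(\omega)$ equals $2.75$ and $2.8148\ldots$, respectively.
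\end{proof}

\section{Further problems}\label{further}

Between the two ranges of Theorem \ref{main} we have only proved that
\[
\Bigl(\frac{1+\sqrt5}2-o(1)\Bigr)\sqrt d\leq\sigma(n,d)\leq(\sqrt3+o(1))\sqrt d.\qquad(d^3\prec n\prec d^4)
\]

\begin{prob}
Determine the constant for $d^3\prec n\prec d^4$.
\end{prob}

By the proof of Lemma \ref{rigid}, a family attaining the lower bound would have the limiting spectrum that a generalized pentagon would have. Thick finite generalized pentagons do not exist \cite{FH}, but that does not exclude such a family.

\begin{prob}
Is there, for each $\beta>5$, a constant $c<2$ such that $\sigma(n,d)\leq c\sqrt d$ when $n=\lfloor d^\beta\rfloor$ and $d$ is large?
\end{prob}

Cames van Batenburg and Korsky \cite{CK} have recently shown that the ordinary Moore bound is asymptotically attained for every diameter. We do not know whether the same is true of the spectral bound \eqref{lower} for every $k$.

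\begin{prob}
What is the best constant in Theorem \ref{twosided}?
\end{prob}

It is at least $c_k$, as one sees by applying Proposition \ref{lp} to the bipartite double cover.

\end{document}
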